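# Global Attractors and the Sequence of Cosmic Eras in Interacting Scalar-Torsion Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study quintessence with an exponential potential, a constant coupling to dark matter, and a coupling $\eta f(\varphi)\,\partial_\mu\varphi\,\mathcal V^\mu$ to the vector torsion. The accelerated scaling solutions of this model have so far been studied locally. For an arbitrary function $f$, and with baryons and radiation allowed, we find necessary and sufficient conditions for every expanding flat FRW solution to approach such a state. We then prove that, for a class of monotonic $f$, the scaling attractor is preceded by a standard radiation era and a standard matter era. Both eras can be arbitrarily long, while the transitions last a bounded number of e-folds. Only one dark matter species is needed, and the final value of the torsion coupling can be arbitrarily small.

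## 1 Introduction

The expansion of the universe is accelerating, and the densities of dark energy and dark matter are comparable today. This coincidence would be less surprising if their ratio approached a constant. Scaling solutions with this property exist for exponential potentials [1], and they can accelerate when the two dark components interact [2].

The difficulty is that the strong interaction needed for accelerated scaling removes the matter era. Amendola, Quartin, Tsujikawa and Waga [3] showed that a matter era cannot be followed by an accelerated scaling attractor for a large class of scalar field Lagrangians in general relativity. The same obstacle appears in recent work [4]. Known ways around it use a step-like interaction [5], a second coupled species [6], or a coupling to inhomogeneities [7]. Two oppositely coupled dark matter species can also hide a strong interaction during the matter era [8].

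Teleparallel gravity [9] allows a further coupling, between the gradient of the field and the vector torsion. It was introduced by Otalora [10], and the equivalent boundary-term coupling was studied in [11]. Fazlpour [12] added a dark sector interaction and found two scaling points, $B_1$ and $B_4$. Their stability was examined by linearization and numerical integration. This does not determine which solutions reach them, or what happens beforehand.

Global results are available in general relativity, for an exponential potential with one uncoupled fluid [13] and for classes of multi-exponential potentials [14]. To our knowledge there is no such result for the present model, whose couplings depend on the field.

We prove three theorems.

- Theorem 1 gives global convergence to a critical point when $f$ has a finite limit, with no assumption on how fast the limit is approached.
- Theorem 2 characterizes, among all $C^1$ functions $f$ and all parameters, the models in which every solution ends in accelerated scaling.
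- Theorem 3 establishes the sequence radiation, matter, accelerated scaling, with a constant dark sector coupling.

Several ideas are borrowed. Our monotonic function is of the type derived from scale symmetry in [13, 15], with weights as in replicator dynamics [16]. Lemma 1 adapts an energy argument of Rendall [17]. The freezing of the field is a version of the attractor mechanism of Damour, Nordtvedt and Polyakov [18].

Section 2 presents the model, and section 3 casts it as a regular dynamical system. Section 4 treats constant $\alpha=f_{,\varphi}$. Section 5 treats varying $\alpha$ and contains the theorems. We conclude in section 6.

## 2 Teleparallel Gravity and the Model

Let $e$ be the determinant of the tetrad, $T$ the torsion scalar and $\mathcal V_\mu=T^\nu{}_{\nu\mu}$ the vector torsion. With $8\pi G=1$ and the conventions of [10], the action is

$$S=\int d^4x\,e\left[\frac T2+\frac12\partial_\mu\varphi\,\partial^\mu\varphi-V(\varphi)+\eta f(\varphi)\,\partial_\mu\varphi\,\mathcal V^\mu\right]+S_m. \tag{1}$$

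We take $V=V_0e^{-\lambda\varphi}$ with $V_0>0$, assume $f\in C^1(\mathbb R)$, and write $g=\eta f$.

Dark matter has barotropic index $1\le\gamma<2$ and receives energy at the rate $Q=\beta\rho_m\dot\varphi$, with constant $\beta\neq0$. By reflecting $\varphi$ we may take $\beta>0$. We also allow finitely many uncoupled fluids with distinct indices in $[1,2)$, such as baryons and radiation.

We label all components by $i$ and count the potential as the component $\rho_0=V$. Thus $(\gamma_0,\beta_0)=(0,-\lambda)$, $(\gamma_m,\beta_m)=(\gamma,\beta)$, and $\beta_i=0$ for the others. For the tetrad $\mathrm{diag}(1,a,a,a)$ the equations are [10, 12]

$$\rho_i=C_i\,a^{-3\gamma_i}e^{\beta_i\varphi},\qquad C_i=\text{const}, \tag{2}$$

$$3H^2+3gH\dot\varphi=\tfrac12\dot\varphi^2+\sum\rho_i, \tag{3}$$

$$2\dot H+3H^2=-\left(\tfrac12+g_{,\varphi}\right)\dot\varphi^2-g\ddot\varphi-\sum(\gamma_i-1)\rho_i, \tag{4}$$

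$$\ddot\varphi+3H\dot\varphi-3g(\dot H+3H^2)=-\sum\beta_i\rho_i. \tag{5}$$

A *solution* will mean a maximal solution with $H>0$ and all $\rho_i>0$.

Put $N=\ln a$, $v=d\varphi/dN$, $\Omega_i=\rho_i/3H^2$ and $s=-\dot H/H^2=\frac32(1+\omega_{eff})$. The dark energy fraction is $\Omega_\varphi=1-\sum_{i\ne0}\Omega_i$. Equations (2), (3) and (5) become

$$\frac{d\ln\Omega_i}{dN}=2s-3\gamma_i+\beta_iv,\qquad 1+gv-\frac{v^2}6=\sum\Omega_i,\qquad \frac{dv}{dN}+(3-s)(v-3g)=-3\sum\beta_i\Omega_i. \tag{6}$$

Eliminating $\ddot\varphi$ from (4) gives

$$(2+3g^2)\,s=3+9g^2-3gv+\left(\tfrac12+g_{,\varphi}\right)v^2+3\sum(\gamma_i-1-g\beta_i)\Omega_i. \tag{7}$$

A solution *tends to an accelerated scaling state* if $v$, $s$ and all $\Omega_i$ have finite future limits $v_*,s_*,\Omega_i^*$, with $\Omega_m^*>0$ and $s_*<1$.

## 3 Dynamical Analysis

The usual variables need not be bounded when $g$ is unbounded, so we normalize by a different expansion rate. Define

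$$h=H+\tfrac12g\dot\varphi,\qquad K=1+\tfrac32g^2,\qquad G(\varphi)=\int_0^\varphi g,\qquad c_i=3-\tfrac32\gamma_i>0.$$

By (3), $H(H+g\dot\varphi)>0$, so $h>H/2>0$. Equation (3) now reads $3h^2=\frac12K\dot\varphi^2+\sum\rho_i$. Using (3) in (4), and then the result in (5), we obtain

$$\dot h+3Hh=\tfrac13\sum c_i\rho_i,\qquad \Big(\frac d{dt}+3H\Big)\big(\sqrt K\dot\varphi\big)=\frac1{\sqrt K}\sum(c_ig-\beta_i)\rho_i. \tag{8}$$

We introduce

$$X=\frac{\sqrt K\dot\varphi}{\sqrt6\,h},\qquad Z_i=\frac{\rho_i}{3h^2},\qquad \tau=N+\tfrac12G(\varphi),$$

so that $\dot\tau=h$. With a prime for $d/d\tau$, equations (2) and (8) give

$$\varphi'=\sqrt{6/K}\,X,\qquad X'=\sum(k_i-c_iX)Z_i,\qquad Z_i'=2(c_i-k_iX-W)Z_i, \tag{9}$$

where

$$k_i(\varphi)=\sqrt{\frac3{2K}}\,(c_ig-\beta_i),\qquad W=\sum c_iZ_i.$$

The pair $(X,Z)$ lies in the compact invariant set $\Sigma=\{X^2+\sum Z_i=1,\ Z_i\ge0\}$. The $k_i$ are bounded for every $f$, so all orbits exist for all $\tau$. The original variables are

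$$\ell\equiv\frac hH=\Big(1-g\sqrt{\tfrac3{2K}}\,X\Big)^{-1},\qquad v=\sqrt{6/K}\,\ell X,\qquad \Omega_i=\ell^2Z_i. \tag{10}$$

Conversely, any orbit with all $Z_i>0$ gives a solution, with $3h^2=V/Z_0$. We shall also use orbits on which some $Z_i$ vanish identically.

Let $J$ be the set of components present on an orbit that share an index $\bar\gamma$, and put $\bar c=3-\frac32\bar\gamma$. From (9), the logarithmic derivative of $e^{\beta_i\varphi-c_iG}/Z_i$ is $2(W-c_i)$. Therefore

$$U(\varphi)=e^{-\bar cG}\sum_{J}C_ie^{\beta_i\varphi},\qquad E=\frac{U}{\sum_JZ_i}\ \ge U \tag{11}$$

satisfy

$$(\ln E)'=2(W-\bar c)=-3(2-\bar\gamma)X^2-3\sum_i(\gamma_i-\bar\gamma)Z_i. \tag{12}$$

**Lemma 1.** *Let $\bar\gamma$ be the smallest index present. Then $E$ is non-increasing. If its limit is positive, then $X\to0$, $\sum_JZ_i\to1$, and every finite accumulation point of $\varphi$ is a critical point of $U$. In particular, if $U\to\infty$ at both ends of $\mathbb R$ and has a single critical point, then $\varphi$ converges to that point.*

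*Proof.* If the limit is positive, the right side of (12) is integrable. It has a bounded derivative, so it tends to zero. This gives the first two limits. Since $\sum_Jk_iZ_i=-\sqrt{3/2K}\,(\ln U)_{,\varphi}\sum_JZ_i$, we have

$$X'=-\sqrt{3/2K}\,(\ln U)_{,\varphi}+o(1).$$

Suppose $\varphi(\tau_n)\to\bar\varphi$ with $\tau_n\to\infty$. As $\varphi'\to0$, integration over $[\tau_n,\tau_n+1]$ gives $U_{,\varphi}(\bar\varphi)=0$. For the last statement, $0<\min U\le U\le E\le E(0)$ shows that $\varphi$ is bounded and that $E$ has a positive limit. ∎

When the potential is present, $\bar\gamma=0$ and $U=V_0e^{-\lambda\varphi-3G}$. The critical points of $U$ are then the zeros of $\lambda+3g$.

**Lemma 2.** *If $\lambda+3g>0$ on $\mathbb R$, then $\varphi\to+\infty$ on every orbit with $Z_0>0$. If also $\liminf_{\varphi\to+\infty}(\lambda+3g)>0$, this holds uniformly on compact sets of such initial data.*

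*Proof.* Here $U$ is positive and decreasing, so $E\to0$ implies $\varphi\to+\infty$. Otherwise (12) shows that $3-W$ and all $Z_i$ with $i\neq0$ are integrable. Since $k_0>0$, the equation

$$X'+3X=(3-W)X+\sum k_iZ_i$$

shows that $\int_0^\tau X$ is bounded below. Because $\sqrt K\varphi'=\sqrt6X$ and $K\ge1$, the field is bounded below too. It has no finite accumulation point by Lemma 1, so $\varphi\to+\infty$.

Under the additional assumption, $U(\varphi)\to0$. A positive limit of $E$ is then impossible, since it would also be the limit of $U=Z_0E$. So $E$ decreases to zero, and by Dini's theorem it does so uniformly on compact sets. ∎

**Lemma 3.** *If some solution tends to an accelerated scaling state, then $v_*>0$. Moreover $g$ has a finite limit $g_\infty$, and $g_{,\varphi}\to0$, as $\varphi\to+\infty$.*

*Proof.* By the constraint in (6), $gv$ converges. Hence $\ell=1+gv/2$ is bounded and $N\to\infty$. Since $\Omega_m^*>0$, the first equation of (6) gives $\beta v_*=3\gamma-2s_*>0$. Thus $\varphi\to+\infty$ and $g$ converges. By (7), $g_{,\varphi}$ converges as well, and its limit must be zero. ∎

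## 4 Constant α

Let $f=\alpha\varphi$ with $\eta\alpha\ne0$. By Lemma 3, no solution tends to an accelerated scaling state. For $\eta\alpha<0$, Lemma 1 gives the global role of the two critical points found in [12].

**Critical point $A_1$.** This is the de Sitter point $g=-\lambda/3$, $v=0$, $\Omega_0=1$. The function $U=V_0\exp(-\lambda\varphi-\frac32\eta\alpha\varphi^2)$ diverges at both ends and has one critical point. Hence every solution converges to $A_1$.

**Critical point $A_2$.** This is the matter point $g=\beta/c_m$, $v=0$, $\Omega_m=1$. With dark matter alone, $U\propto\exp(\beta\varphi-\frac12c_m\eta\alpha\varphi^2)$, so $A_2$ attracts every such orbit.

At $A_2$ the torsion force cancels the dark matter force, however large $\beta$ is. A linear $f$ therefore gives a matter era but no scaling attractor. We shall see that a varying $\alpha$ can give both.

## 5 Varying α

### 5.1 The late-time attractor

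Suppose that $g\to g_\infty\in\mathbb R$ as $\varphi\to+\infty$. The *limit system* is the flow on $\Sigma$ obtained from (9) by setting $g=g_\infty$. In sections 5.1 and 5.2, $k_i$ and $K$ denote their limiting values. By (10),

$$F_i(X)\equiv c_i-k_iX=\frac{c_i+\frac12\beta_iv}{\ell}. \tag{13}$$

We call $P_*=(X_*,Z^*)\in\Sigma$, with $|X_*|<1$, *dominant* if

$$\sum(k_i-c_iX_*)Z_i^*=0,\qquad F_i(X_*)\le W_*\ \text{ for all } i,\ \text{ with equality if } Z_i^*>0. \tag{14}$$

Here $W_*=\sum c_iZ_i^*>0$. A component is *active* if $F_i(X_*)=W_*$.

**Theorem 1.** *Let $P_*$ be dominant, with at most two active components. Consider an orbit of (9) on which $\varphi\to+\infty$ and $Z_i>0$ whenever $Z_i^*>0$. Then $(X,Z)\to P_*$. The convergence is uniform on any compact set of such initial data on which $\varphi\to+\infty$ uniformly.*

*Proof.* Put $p_i=Z_i^*/(1-X_*^2)$, so that $\sum p_i=1$. Define on $\Sigma$ the continuous function

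$$M=\Big(\frac{1-X_*^2}{1-X_*X}\Big)^2\prod_{p_i>0}\Big(\frac{Z_i}{Z_i^*}\Big)^{p_i}. \tag{15}$$

We use the identity

$$(1-X_*X)^2-(1-X^2)(1-X_*^2)=(X-X_*)^2. \tag{16}$$

By the weighted arithmetic-geometric mean inequality, the product in (15) is at most $(1-X^2)/(1-X_*^2)$. Hence $M\le1$, with equality only at $P_*$.

*Step 1: monotonicity.* The first condition in (14) gives $\sum p_iF_i(X)=W_*(1-X_*X)/(1-X_*^2)$. Along the limit system, therefore,

$$\tfrac12(\ln M)'=\sum p_iF_i(X)-W+\frac{X_*X'}{1-X_*X}=W_*\frac{1-X_*X}{1-X_*^2}-\frac{\sum F_i(X_*)Z_i}{1-X_*X}.$$

By (16) and $\sum Z_i=1-X^2$, this equals

$$D\equiv\frac1{1-X_*X}\left[\frac{W_*(X-X_*)^2}{1-X_*^2}+\sum\big(W_*-F_i(X_*)\big)Z_i\right]\ge0. \tag{17}$$

The function $D$ is continuous on all of $\Sigma$. Along the full system (9), with $\varphi\to+\infty$, we have $(\ln M)'=2D+o(1)$.

*Step 2: strictness.* Suppose $D=0$ on an orbit of the limit system for $0\le\tau\le1$. Then $X\equiv X_*$, only active components are present, and

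$$\sum Z_i=1-X_*^2,\qquad \sum(k_i-c_iX_*)Z_i=0.$$

For one active component this forces $Z=Z^*$. For two, it forces $Z=Z^*$ unless they have equal values of $k_i-c_iX_*$. They already have equal values of $c_i-k_iX_*$, and $|X_*|<1$. They would thus have the same $(c_i,k_i)$, hence the same $(\gamma_i,\beta_i)$, which is excluded. So $\int_0^1D\,d\tau>0$ for every initial point other than $P_*$.

*Step 3: convergence.* Fix $0<b<1$. By compactness there is $\delta>0$ such that $\int_0^1D\,d\tau\ge\delta$ for all limit orbits starting in $\{M\le b\}$. By Gronwall's inequality, the true orbit on $[\tau,\tau+1]$ differs by $o(1)$ from the limit orbit with the same starting point. Hence there is $\tau_b$ such that, for $\tau\ge\tau_b$,

$$M(\tau)\le b\ \Longrightarrow\ M(\tau+1)\ge e^{\delta}M(\tau),\qquad\quad M(\tau+t)\ge b\,M(\tau)\quad(0\le t\le1).$$

Since $M(\tau_b)>0$, the sequence $M(\tau_b+n)$ eventually exceeds $b$, and afterwards it stays above $b^2$. Thus $M\ge b^3$ at all later times. Letting $b\to1$ gives $M\to1$, and so $(X,Z)\to P_*$.

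On a compact set as in the statement, $\tau_b$ can be chosen uniformly. Also $M(\tau_b)$ has a positive lower bound, because $(\ln M)'$ is bounded. The number of steps needed is therefore uniform. ∎

**Corollary.** *Suppose that there are no uncoupled fluids, or that $\gamma=1$ and the uncoupled fluids are baryons and radiation. Consider any solution with $\varphi\to+\infty$. If $k_i\ge c_i$ for all $i$, then $X\to1$. Otherwise the solution converges to a dominant point, where $X_*$ minimizes*

$$\Phi(X)=\max_i\frac{c_i-k_iX}{\sqrt{1-X^2}}. \tag{18}$$

*Proof.* In the first case $(\operatorname{artanh}X)'\ge(1-X)\min c_i-o(1)$, which gives $X\to1$.

In the second case some $F_j(1)>0$. Boundedness of $U\le E(0)$ requires $\lambda+3g_\infty\ge0$, so $F_0(-1)>0$. Hence $\Phi\to\infty$ at $X=\pm1$, and $\Phi$ has a minimizer $X_*$.

The $i$-th function in (18) has derivative $(c_iX-k_i)(1-X^2)^{-3/2}$. Among the functions attaining the maximum at $X_*$, these derivatives cannot be all positive or all negative. So there is a $Z^*\ge0$, supported on those indices and with sum $1-X_*^2$, that satisfies the first condition in (14). That condition gives $\sum F_i(X_*)Z_i^*=W_*(1-X_*^2)$. Therefore $\max F_i(X_*)=W_*$, and the point is dominant.

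It remains to count active components when baryons and radiation are present. By (13), radiation is never active, since $c_r<c_b$. Dark matter and baryons could both be active only if $v=0$, and then $F_0$ would exceed both. So Theorem 1 applies. ∎

The case $X\to1$ is the kinetic point $B_2$ of [12]. It cannot occur in the presence of an uncoupled fluid, for which $|k_i|<c_i$. The sign of $\beta$ was not used, so solutions with $\varphi\to-\infty$ are covered by reflection.

### 5.2 Accelerated scaling

We first express dominance in the original variables.

**Lemma 4.** *Let $v\ne0$, $s$ and $\Omega_i\ge0$ (not all zero) satisfy*

$$1+g_\infty v-\frac{v^2}6=\sum\Omega_i,\qquad (3-s)(v-3g_\infty)=-3\sum\beta_i\Omega_i,\qquad 2s\le3\gamma_i-\beta_iv, \tag{19}$$

*with equality in the last relation whenever $\Omega_i>0$. Then $s<3$, and (10) defines a dominant point. Its active components are those for which equality holds.*

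*Proof.* Put $\ell=1+g_\infty v/2$. The first relation gives $\ell>0$ and $\ell^2=Kv^2/6+\sum\Omega_i$, so (10) defines a point of $\Sigma$. By (13), the last relation says $F_i(X_*)\le(3-s)/\ell$. Furthermore,

$$\ell^2W_*=\sum\big(3-s-\tfrac12\beta_iv\big)\Omega_i=(3-s)\Big[1+g_\infty v-\frac{v^2}6+\frac{v(v-3g_\infty)}6\Big]=(3-s)\ell.$$

Thus $(3-s)/\ell=W_*>0$. It follows that $\sum F_i(X_*)Z_i^*=W_*(1-X_*^2)$, which reads $X_*\sum(k_i-c_iX_*)Z_i^*=0$. Since $X_*\ne0$, (14) holds. ∎

Now solve (19) with $\Omega_m>0$ and $s<1$. The uncoupled fluids are inactive, since $2s<3\gamma_i$. Also $\beta v=3\gamma-2s>0$. There are two cases, which are the points $B_1$ and $B_4$ of [12].

**Critical point $B_1$.** Here $\Omega_0=0$. Substituting $2s=3\gamma-\beta v$ and the constraint into the second relation of (19), the quadratic terms cancel, and

$$v_1=\frac{3(2-\gamma)g_\infty-2\beta}{2-\gamma+\beta g_\infty},\qquad \Omega_m^{(1)}=1+g_\infty v_1-\frac{v_1^2}6. \tag{20}$$

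The numerator and denominator cannot vanish together, so there is no such point when the denominator is zero.

**Critical point $B_4$.** Here $\Omega_0>0$, so $2s=\lambda v$ and $v=3\gamma/(\beta+\lambda)$. The two remaining linear equations give

$$\Omega_m^{(4)}=\frac{(\lambda+3g_\infty)(\beta+\lambda)-\frac32\gamma(2-\lambda g_\infty)}{(\beta+\lambda)^2}, \tag{21}$$

$$\Omega_0^{(4)}=\frac{\beta(\beta+\lambda)+\frac32(2-\gamma)(\gamma-\lambda g_\infty)+3(\gamma-1)\beta g_\infty}{(\beta+\lambda)^2}. \tag{22}$$

Table 1 lists all the inequalities required.

**Table 1.** The solutions of (19) with $\Omega_m>0$ and $s<1$.

| Point | $\omega_{eff}$ | Existence and dominance | Acceleration |
|---|---|---|---|
| $B_1$ | $\gamma-1-\beta v_1/3$ | $\Omega_m^{(1)}>0$, $\ (\beta+\lambda)v_1\ge3\gamma$ | $\beta v_1>3\gamma-2$ |
| $B_4$ | $\gamma\lambda/(\beta+\lambda)-1$ | $\Omega_m^{(4)}>0$, $\ \Omega_0^{(4)}>0$ | $\beta+\lambda>0$, $\ (3\gamma-2)\lambda<2\beta$ |

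**Theorem 2.** *Let $f$ be any $C^1$ function. Every solution tends to an accelerated scaling state if and only if the following three conditions hold.*

1. *As $\varphi\to+\infty$, $g$ has a finite limit $g_\infty$ and $g_{,\varphi}\to0$.*
2. *The function $\lambda+3g(\varphi)$ has no real zero.*
3. *All the conditions in one row of Table 1 are satisfied.*

*All solutions then converge to the point in that row.*

*Proof. Sufficiency.* By Lemma 4, the point is dominant, with $X_*>0$ and at most two active components. From $3-k_0X_*\le W_*<3$ we get $k_0>0$, that is, $\lambda+3g_\infty>0$. By condition 2, $\lambda+3g>0$ everywhere. Lemma 2 and Theorem 1 give the convergence of $v$ and the $\Omega_i$. Then $s$ converges by (7), and the equation for $\Omega_m$ in (6) identifies its limit.

*Necessity.* Condition 1 is Lemma 3. In (6), the limit of $dv/dN$ exists and must be zero. The limit of $d\ln\Omega_i/dN$ must be non-positive, and zero if $\Omega_i^*>0$. The limiting values therefore satisfy (19), which gives condition 3.

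Finally, suppose $\lambda+3g(\varphi_0)=0$. Then $\varphi=\varphi_0$, $X=0$, $Z_0=1$ is a critical point of (9). Eliminate $Z_0$ by the constraint. The linearized equations for the other densities are $\delta Z_i'=-3\gamma_i\,\delta Z_i$. The subspace belonging to the eigenvalues with negative real part therefore projects onto the whole space of these $\delta Z_i$.

By the stable manifold theorem [19], that subspace is tangent to a $C^1$ manifold of orbits converging to the critical point, whether or not the point is hyperbolic. This manifold contains points with all $Z_i>0$. They give solutions with $\Omega_m\to0$, a contradiction. ∎

Two consequences refine the conclusions of [12].

First, only $B_4$ can describe accelerated scaling with $0<\Omega_\varphi<1$. At an accelerated $B_1$, the second relation of (19) and $s<3$ give $0<v_1<3g_\infty$. Hence $\Omega_\varphi=v_1(v_1/6-g_\infty)<0$.

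Second, local stability does not imply independence of initial conditions. Take $f=1-e^{-\varphi}$, $\eta=1$, $\lambda=2$, which realizes the choice $\alpha=1-f$ used for $B_4$ in [12]. Then $U$ has its maximum at $\varphi_0=\ln(3/5)$. The data with $\varphi<\varphi_0$ and $E<U(\varphi_0)$ form a non-empty open set. Since $U\le E$ and $E$ does not increase, these solutions never cross $\varphi_0$ and never reach $B_4$.

### 5.3 Radiation, matter and scaling eras

Let $\gamma=1$, and include baryons $(b)$ and radiation $(r)$. We assume

$$g_{,\varphi}<0\ \text{ on }\mathbb R,\qquad \lim_{\varphi\to-\infty}g>\tfrac23\beta,\qquad \lim_{\varphi\to+\infty}g=g_\infty<0,\qquad \lim_{\varphi\to+\infty}g_{,\varphi}=0,$$

$$0<\lambda<2\beta,\qquad (\lambda+3g_\infty)(\beta+\lambda)>3-\tfrac32\lambda g_\infty. \tag{23}$$

The limit at $-\infty$ may be infinite. These assumptions give $\lambda+3g>\lambda+3g_\infty>0$, $\Omega_0^{(4)}>0$ and $0<\Omega_m^{(4)}<2/3$. By Theorem 2, $B_4$ attracts every solution.

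Fix $\nu\in(0,1)$, the dark fraction of the matter during the matter era. Define $\varphi_r$ and $\varphi_m$ by $g(\varphi_r)=0$ and $g(\varphi_m)=2\beta\nu/3$. The three relevant points are listed in Table 2. Their values of $\omega_{eff}$ follow from (7) and Table 1.

**Table 2.** The three eras.

| Point | $\varphi$ | $v$ | Non-zero matter and radiation fractions | $\Omega_\varphi$ | $\omega_{eff}$ |
|---|---|---|---|---|---|
| $A_r$ | $\varphi_r$ | $0$ | $\Omega_r=1$ | $0$ | $1/3$ |
| $A_m$ | $\varphi_m$ | $0$ | $\Omega_m=\nu,\ \Omega_b=1-\nu$ | $0$ | $0$ |
| $B_4$ | $+\infty$ | $3/(\beta+\lambda)$ | $\Omega_m=\Omega_m^{(4)}$ | $1-\Omega_m^{(4)}$ | $-\beta/(\beta+\lambda)$ |

Normalize $a$ so that $\tau=0$ initially, and write (2) as

$$\rho_r=\bar\rho\,e^{-4N},\qquad \rho_m=\nu\bar\rho\,e^{-N_1-3N+\beta(\varphi-\varphi_m)},$$

$$\rho_b=(1-\nu)\bar\rho\,e^{-N_1-3N},\qquad V=\bar\rho\,e^{-N_1-3N_2-\lambda(\varphi-\varphi_m)}. \tag{24}$$

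This only renames the four constants $C_i$. Indeed $C_m/C_b=\nu e^{-\beta\varphi_m}/(1-\nu)$ increases from $0$ to $\infty$ with $\nu$. For a field frozen at $\varphi_m$, matter equals radiation at $N=N_1$ and equals the potential at $N=N_2$.

**Theorem 3.** *Assume (23). Fix $\nu$, a number $\varepsilon>0$, and a compact set of initial values $(\varphi,X)$ in $\mathbb R\times(-1,1)$. There is a constant $L$ with the following property. For all $0\le N_1\le N_2$ and all these initial values, the quantities $v$, $\Omega_i$ and $\omega_{eff}$ are within $\varepsilon$ of their values*

- *at $A_r$ for $L\le N\le N_1-L$,*
- *at $A_m$ for $N_1+L\le N\le N_2-L$,*
- *at $B_4$ for $N\ge N_2+L$.*

*Proof.* All constants below are independent of $N_1$, $N_2$ and the chosen initial values. Put $Z_d=Z_m+Z_b$. From (24),

$$Z_r:Z_d:Z_0=e^{-4\tau}U_r:e^{-N_1-3\tau}U_d:e^{-N_1-3N_2}U_0, \tag{25}$$

where

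$$U_r=e^{-G},\qquad U_d=e^{-3G/2}\big(\nu e^{\beta(\varphi-\varphi_m)}+1-\nu\big),\qquad U_0=e^{-3G-\lambda(\varphi-\varphi_m)}.$$

Since $g$ decreases, $\ln U_r$ and $\ln U_d$ are strictly convex. Their derivatives vanish at $\varphi_r$ and $\varphi_m$ respectively, so both functions diverge at both ends. By (12), $E_r=U_r/Z_r$ and $E_d=U_d/Z_d$ satisfy

$$(\ln E_r)'=-2X^2+Z_d+4Z_0,\qquad (\ln E_d)'=-3X^2-Z_r+3Z_0. \tag{26}$$

*Step 1: uniform bounds.* Let $\theta=\operatorname{artanh}X$. By (9), $\varphi'$ and $\theta'$ are bounded by constants. We show that $(\varphi,\theta)$ stays in a fixed compact set for $0\le\tau\le N_2$.

By (25), $E_r(0)\le e_1$ for some constant $e_1$. As long as $E_r\le2e_1$, the inequality $U_r\le E_r$ confines $\varphi$ to a fixed compact set. For $\tau\le N_1$, (25) then gives $Z_d+4Z_0\le Ce^{\tau-N_1}$.

Choose $L_0$ with $Ce^{-L_0}<\ln2$. Integrating (26) shows that $E_r$ cannot reach $2e_1$ on $[0,N_1-L_0]$. On that interval $\varphi$ is bounded, and so is $\theta$, because $1-X^2\ge Z_r=U_r/E_r$. The rest of $[0,N_1]$ has length at most $L_0$, and the bounds on $\varphi'$ and $\theta'$ cover it.

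At $\tau=N_1$, (25) now bounds $E_d$. The same argument applies on $[N_1,N_2]$, using $(\ln E_d)'\le3Z_0\le Ce^{3(\tau-N_2)}$.

*Step 2: the matter and radiation eras.* Suppose there are solutions and times $\tau_n$, with $\tau_n-N_1\to\infty$ and $N_2-\tau_n\to\infty$, at which the states stay a fixed distance from $A_m$. Translate each solution by $\tau_n$. By Step 1, a subsequence converges locally uniformly to an orbit defined for all $\tau\in\mathbb R$, with $\varphi$ and $\theta$ bounded. By (24) and (25), this orbit has $Z_r=Z_0=0$ and $Z_m/Z_b=\nu e^{\beta(\varphi-\varphi_m)}/(1-\nu)$.

On it, $E_d=U_d/(1-X^2)$ is monotonic and has finite positive limits at both ends. The proof of Lemma 1 then works in both time directions, giving $(\varphi,X)\to(\varphi_m,0)$ as $\tau\to\pm\infty$. Both limits of $E_d$ equal $\min U_d$, so $E_d\equiv\min U_d$. The orbit is therefore $A_m$ itself, a contradiction.

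The same argument with $E_r$, for $\tau_n\to\infty$ and $N_1-\tau_n\to\infty$, gives the radiation era.

*Step 3: the scaling era.* By Step 1, (24) and (25), the states at $\tau=N_2$ lie in a compact set on which $Z_0>0$ and $Z_m>0$. Lemma 2 and Theorem 1 give convergence to $B_4$, uniformly as $\tau-N_2\to\infty$.

*Step 4: return to $N$.* For $0\le\tau\le N_2$, the difference $\tau-N=G/2$ is bounded. At all times $0<dN/d\tau<2$. Enlarging $L$ therefore converts the statements in $\tau$ into statements in $N$. Equations (7) and (10) transfer them to $v$, $\Omega_i$ and $\omega_{eff}$. ∎

**Example.** Take $f=1-e^{-\mu\varphi}$ with $\mu>0$ and $\eta<0$. The case $\mu=1$ already appears in [10]. The conditions on $g$ in (23) hold for every $\beta$, with $g_\infty=\eta$. The remaining conditions define an open set of parameters.

To prescribe a final value $\omega\in(-1,-\frac13)$, put $\beta=-\omega S$ and $\lambda=(1+\omega)S$ with $S>0$. Then

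$$\Omega_m^{(4)}=1+\omega+\frac{3\eta(3+\omega)}{2S}-\frac3{S^2}. \tag{27}$$

This increases from $-\infty$ to $1+\omega$ with $S$. So for every $\eta<0$, however small in magnitude, each final state with $0<\Omega_m<1+\omega$ is realized.

For instance, $\lambda=3$, $\beta=6$, $\eta=-10^{-3}$ give $\omega_{eff}=-2/3$ and $\Omega_m\simeq0.296$. In general relativity the same $\beta$ admits no matter-era critical point, since that point would need $\Omega_\varphi=2\beta^2/3=24$ [2, 3].

There is no conflict with [3], whose Lagrangians do not contain the torsion term. That term makes the effective couplings $k_i$ depend on the field although $\beta$ is constant, and it provides a different equilibrium position in each era.

## 6 Conclusion

We have determined exactly when interacting quintessence coupled to the vector torsion reaches accelerated scaling from all initial conditions. The coupling function must flatten at large field values, $\lambda+3\eta f$ must have no zero, and the inequalities of Table 1 must hold. Of the two scaling points, only $B_4$ can accelerate with a positive dark energy density.

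Under assumptions (23), the same model also has the required earlier history. The field rests where the torsion coupling vanishes during the radiation era, and where it cancels the dark matter force during the matter era. The potential then releases it towards $B_4$. The number of e-folds spent between these eras is bounded independently of their lengths.

These results concern flat homogeneous backgrounds, and we do not claim agreement with observations. The onset of acceleration is still set by the amplitude $V_0$. A large $\beta$ is also known to enhance the growth of dark matter perturbations [20]. Perturbations, local gravity tests and a fit to data remain to be studied.
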